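# The optimal loss in online allocation of reusable resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Cheung gave a policy for allocating $m$ reusable resources of capacity $k$ under unknown i.i.d. arrivals. It loses a fraction $3\sqrt{\ln(mk)/k}$ of the optimum. We reduce the loss to $\sqrt{2\ln m/k}+O(1/\sqrt k)$, and to $(1+o(1))\sqrt{2/(\pi k)}$ when $m=1$. We prove that the order and both leading constants are optimal. We also obtain the first bound for arbitrary known time-varying arrivals. This removes the factor $\sqrt{\log k}$ from the assortment guarantee of Feng, Niazadeh and Saberi.

## 1. Introduction

### The model

We use the model of Zhang and Cheung [1]. There are $m$ resources, $n$ kinds of reward, and finite sets of customer types and actions. At each step $t$, a type $j_t$ is drawn independently from an unknown distribution. The horizon $T$ is also unknown.

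Action $a$ for type $j$ produces a random outcome $(W,A,D)$, whose coordinates may be arbitrarily correlated. It earns $W_r$ units of reward $r$ and holds $A_i$ units of resource $i$ during steps $t,\dots,t+D_i-1$. Before acting, the policy sees the type and the means $w_{rja}=\mathbb EW_r$ and $v_{ija}=\mathbb E[A_iD_i]$. A null action earns and uses nothing. The capacities $c_i$ must be respected with certainty.

Put $k=c_{\min}/a_{\max}\ge1$, which is $1/\xi$ in [1]. After rescaling, every capacity is $k$, and
$$W_r,A_i\in[0,1],\qquad D_i\in\{0,\dots,d\},\qquad d\ge1.$$
The *support* of $(j,a)$ is $\{i:v_{ija}>0\}$. Let $L\ge1$ be a known bound on the size of every support. One may always take $L=m$.

Let $\mathrm{OPT}_T$ be the largest value of $\mathbb E\min_r\frac1T\sum_{t\le T}W_r(t)$ over feasible non-anticipatory policies. This is opt(IP-C) in [1].

A *rule* $y$ is a randomized map from types to actions. Write $\bar w_r(y)$ and $\bar v_i(y)$ for its means on a random type, and set
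$$\mathrm{LP}=\max\{\min_r\bar w_r(y):\ \bar v_i(y)\le k\text{ for all }i\}.$$
Every feasible policy satisfies $\sum_{t\le T}A_i(t)D_i(t)\le(T+d)k$. Its time-averaged rule, used with probability $T/(T+d)$, is therefore feasible for the LP. Hence $\mathrm{OPT}_T\le\mathrm{LP}+d/T$.

### Best previous results

**This model.** Theorem 1 of [1] guarantees, with probability $1-8\delta\log T$, the value
$$\Big(1-3\sqrt{\ln(mk)/k}\Big)\mathrm{OPT}_T-O\big(\log T/\sqrt T\big).$$
The additive term does not depend on the numbers of types and actions. The sequel [2] studies unknown time-varying arrivals, which we do not consider.

**Known homogeneous Poisson arrivals.** For one resource, Levi and Radovanović [3] obtain long-run loss asymptotic to $\sqrt{2/(\pi k)}$. For networks, Aminian, Niazadeh and Nuti [4] obtain $\sqrt{2\ln L/k}+O(1/\sqrt k)$. In these results a customer takes a known set of units and returns them together. The proofs use product-form stationary laws, which are not available in the model above.

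**Known time-varying arrivals.** For assortments of reusable products, Feng, Niazadeh and Saberi [5] obtain loss $O(\sqrt{\log k/k})$. They obtain $O(1/\sqrt k)$ only for non-reusable products.

**Non-reusable resources.** Here the order $\sqrt{\ln(2m)/k}$ is known to be achievable and necessary [6, 7].

### New results

Write $\sigma_L=\sqrt{2\ln L/k}$. Throughout, $C$ is an absolute constant that may change from line to line.

**Theorem 1.** For every $k$ and $L$ there are a number $\varepsilon\in[0,1]$ and a feasible policy with the following property. For every instance, every $T$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\min_r\frac1T\sum_{t\le T}W_r(t)\ \ge\ (1-\varepsilon)\max\{\mathrm{LP},\mathrm{OPT}_T\}-Cd\sqrt{\frac{\ln(2mn/\delta)}T}.$$
The policy knows neither $T$ nor $\delta$. The loss $\varepsilon$ satisfies all of the following:

- (a) $\varepsilon\le\sigma_L+C/\sqrt k$;
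- (b) $\varepsilon\le\sqrt{2/(\pi k)}+Ck^{-3/5}$ if $L=1$;
- (c) $\varepsilon\le\sqrt{2\ln(Lk)/k}+4/k$.

Compared with [1], this removes $\ln k$ from the loss and replaces $m$ by $L$. It also removes $\log T$ from both the additive term and the failure probability. The explicit bound (c) is already smaller than the loss in [1] for all $k\ge5$.

**Theorem 2.** Let $k$ be an integer, and let
$$\varepsilon<\max\{B(k,k),\ \sigma_m-\sigma_m^2-3/\sqrt k\},$$
where $B(k,k)=\sqrt{2/(\pi k)}+O(1/k)$ is Erlang's loss probability. There is a $d$ such that the following hold with $m$ resources, one reward, and all large $T$.

- (i) Some instance has $\mathrm{LP}=1$ and $\mathrm{OPT}_T<1-\varepsilon$.
- (ii) For every policy that is feasible on all instances, some instance has $\mathrm{OPT}_T=1$ while the policy's expected average reward is below $1-\varepsilon$.

Consider guarantees whose additive term is independent of the number of actions, as in [1]. Theorems 1 and 2 show that the best possible loss is:

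- $\Theta(\sqrt{\ln(2m)/k})$ whenever $\sigma_m\le1/2$;
- $(1+o(1))\sqrt{2/(\pi k)}$ when $m=1$ and $k\to\infty$;
- $(1+o(1))\sqrt{2\ln m/k}$ when $m\to\infty$ and $\ln m=o(k)$.

We do not determine the leading constant for fixed $m\ge2$.

For the last theorem, types are independent with known time-dependent laws, and the outcome laws are known. Durations may be unbounded and need not be revealed until they end. A *plan* is a sequence of rules, one per step, under which every resource has expected occupancy at most $k$ at every step.

**Theorem 3.** For every plan there is a feasible policy with the following property. At every step, conditional on the type and the planned action, it executes that action with probability at least $1-\sigma_L-C/\sqrt k$. In particular, it earns at least this fraction of each expected reward of the plan.

In the assortment model of [5], there is a policy that earns at least a fraction $1-C/\sqrt{c_{\min}}$ of the expected-LP benchmark.

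Thus the rate that [4] obtains for homogeneous Poisson arrivals also holds with time-varying demand, sizes unknown at admission, and a different duration on each resource.

### Method

Section 3 constructs small rejection probabilities that absorb the fluctuations of occupancy. It uses chaining by averages, in the style of Garsia, Rodemich and Rumsey [8]. Section 5 shows that, for i.i.d. jobs, greedy admission blocks essentially no more often than any such scheme rejects. The policy of Theorem 1 therefore never needs to know the duration distributions.

## 2. Tools

Let $U_s\in[-1,1]$ be independent and let $Z=\sum_s(U_s-\mathbb EU_s)$. For $0\le\lambda\le1$ and $|u|\le1$ we have $e^{\lambda u}\le1+\lambda u+(e^\lambda-1-\lambda)|u|$. Therefore
$$\ln\mathbb Ee^{\lambda Z}\le(e^\lambda-1-\lambda)\sum_s\mathbb E|U_s|\le\lambda^2\sum_s\mathbb E|U_s|.\tag{1}$$
Also $e^\lambda-1-\lambda\le\lambda^2/(2(1-\lambda))$. So if $0<\omega<k$ and $\sum_s\mathbb E|U_s|\le k-\omega$, then
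$$\Pr(Z>\omega)\le\mathbb Ee^{(\omega/k)(Z-\omega)}\le e^{-\omega^2/(2k)}.\tag{2}$$

Next let $U_s\in[0,1]$ be a finite adapted sequence, and put $\Sigma=\sum_s\mathbb E[U_s\mid\mathcal F_{s-1}]$. For $0<\theta<1$ and $g>0$,
$$\Pr\Big(\sum_sU_s<(1-\theta)\Sigma-g\Big)\le e^{-\theta g}.\tag{3}$$
Indeed, $e^{-\theta u}\le1-\theta(1-\theta)u$ on $[0,1]$, so $\exp(\theta[(1-\theta)\Sigma-\sum_sU_s])$ has mean at most 1.

We also use Azuma's inequality and two classical results.

**Erlang's formula [9].** Consider a loss system with $c$ servers, Poisson arrivals, i.i.d. bounded service times and offered load $\varrho$. The stationary probability that it is full, and the long-run fraction of arrivals lost, both equal
$$B(c,\varrho)=\frac{\varrho^c/c!}{\sum_{l=0}^c\varrho^l/l!}.$$
This increases in $\varrho$, and $B(c,c)=\sqrt{2/(\pi c)}+O(1/c)$.

**Hedge [10].** For any vectors $f_1,\dots,f_N\in[-2d,2d]^P$, Hedge produces probability vectors $\phi_s$, depending only on $f_1,\dots,f_{s-1}$, such that
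$$\sum_s\langle\phi_s,f_s\rangle\le\min_{p\in P}\sum_sf_{s,p}+Cd\sqrt{N\ln|P|}.$$

## 3. A chaining lemma

Consider one resource and independent jobs $(A_s,D_s)$, $s\ge1$, with $A_s\in[0,1]$. The jobs need not be identically distributed. For $s\le t$ define
$$Y_s(t)=A_s\mathbf 1\{D_s>t-s\},\qquad K(s,t)=\mathbb EY_s(t),$$
$$X_t=\sum_{s<t}Y_s(t),\qquad Z_t=X_t-\mathbb EX_t.$$
Thus $X_t$ is the occupancy that job $t$ would find if all earlier jobs were admitted. Set
$$\rho_L=k-\sqrt{2k\ln L}-26\sqrt k,\qquad\omega_0=\sqrt{2k\ln L}+\sqrt k.$$

Assume that $\rho_L>0$, that $\mathbb EX_t\le\rho_L$ for all $t$, and that $k\ge k_0$ for a large absolute constant $k_0$. By (2),
$$\mathbb Ee^{(\omega_0/k)(Z_t-\omega_0)}\le L^{-1}e^{-\sqrt{2\ln L}}.\tag{4}$$
In particular,
$$\Pr(X_t>k-1)\le1/(Lk)\qquad\text{if }\ln L>\ln^2k.\tag{5}$$
The lemma handles the remaining case.

**Lemma 4.** Suppose $\ln L\le\ln^2k$. There are random variables $p_s\in[0,1]$, with $p_s$ a function of $X_1,\dots,X_s$, such that for every $t$,
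$$\mathbb Ep_t\le\frac C{L\sqrt k},\qquad\Pr\Big(X_t>k-\sqrt k+\tfrac12\sum_{s<t}K(s,t)p_s\Big)\le\frac C{L\sqrt k}.$$

*Proof.* Put $\ell=\ln(eL)$ and $\kappa=\rho_L+\sqrt k$. Since $k\ge k_0$, we have $\ell\le\sqrt k$ and $k/2\le\kappa\le k$.

**Step 1: a distance between times.** For $r\le t$ let
$$\Delta(r,t)=\kappa-\sum_{s<r}K(s,t).$$
This is nondecreasing in $t$. As $r$ runs from $1$ to $t$, it decreases in steps $K(r,t)\le1$ from $\kappa$ to
$$\Delta_t:=\kappa-\mathbb EX_t\ge\sqrt k.$$

Write
$$X_t-X_r=\sum_{s<r}\big(Y_s(t)-Y_s(r)\big)+\sum_{r\le s<t}Y_s(t).$$
The summands are independent. Their absolute means total $\mathbb EX_r-\sum_{s<r}K(s,t)$ in the first sum and $\mathbb EX_t-\sum_{s<r}K(s,t)$ in the second. Each total is at most $\Delta(r,t)$. By (1),
$$\mathbb Ee^{\lambda(Z_t-Z_r)}\le e^{2\lambda^2\Delta(r,t)}\qquad(0\le\lambda\le1).\tag{6}$$

**Step 2: the probabilities.** Let $u_j=2^{-j}k/(2\ell)$ for $j\ge0$, and let $\omega_j=(6+2j)\sqrt{\ell u_j}$ for $j\ge1$. Summing the series gives $\sum_{j\ge1}\omega_j\le22\sqrt k$. Define
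$$b_s=\frac4{u_0}(Z_s-\omega_0)^++\sum_{\substack{j\ge1\\u_j\ge\sqrt k}}\frac8{u_j^2}\sum_{\substack{r<s\\\Delta(r,s)\le2u_j}}K(r,s)\,(Z_s-Z_r-\omega_j)^+,$$
and put $p_s=\min\{1,2b_s\}$.

For $q\in\{1,2\}$ we bound the norm $\|b_s\|_q$ using $(x^+)^q\le\lambda^{-q}e^{\lambda x}$. By (4) and $\omega_0/k\ge k^{-1/2}$, the first term of $b_s$ has norm at most
$$8\ell\,e^{-\sqrt{2\ln L}/2}\,L^{-1/q}k^{-1/2}\le CL^{-1/q}k^{-1/2}.$$

For the $j$th term, take $\lambda=\sqrt{\ell/u_j}\le1$ in (6). This gives $\mathbb Ee^{\lambda(Z_s-Z_r-\omega_j)}\le e^{-(2+2j)\ell}$, and hence
$$\|(Z_s-Z_r-\omega_j)^+\|_q\le\sqrt{u_j/\ell}\;e^{-(1+j)\ell}.$$
The weights $K(r,s)$ in the inner sum telescope to at most $2u_j$. So the $j$th term has norm at most
$$\frac{16\,e^{-(1+j)\ell}}{\sqrt{\ell u_j}}\le\frac{C(\sqrt2/e)^j}{L\sqrt k}.$$
Summing over $j$ yields
$$\mathbb Eb_s\le\frac C{L\sqrt k},\qquad\mathbb Eb_s^2\le\frac C{Lk}.\tag{7}$$
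This proves the first claim.

**Step 3: chaining.** Fix $t$. We show that, with probability at least $1-1/(L\sqrt k)$,
$$X_t\le\kappa+\sum_{j\ge0}\omega_j+\sum_{s<t}K(s,t)b_s.\tag{8}$$

Suppose first that $\Delta_t>u_1$. Since $Z_1=0$, applying (6) with $r=1$ and $\lambda=u_1/(4k)$ gives
$$\Pr(X_t>\kappa)\le\Pr(Z_t>u_1)\le e^{-k/(128\ell^2)}.$$
This is at most $1/(L\sqrt k)$ because $\ln L\le\ln^2k$ and $k\ge k_0$.

Otherwise let $J\ge0$ be the largest index with $u_{J+1}\ge\Delta_t$. Then $u_J<4\Delta_t$. For $0\le j\le J$ set
$$I_j=\{r<t:u_{j+1}<\Delta(r,t)\le u_j\},$$
$$M_j=\sum_{r\in I_j}K(r,t),\qquad\bar Z_j=\frac1{M_j}\sum_{r\in I_j}K(r,t)Z_r.$$
The sequence $\Delta(\cdot,t)$ starts at $\kappa\ge u_0$ and ends at $\Delta_t\le u_{J+1}$, with steps of at most 1. Hence $M_j\ge u_j-1-u_{j+1}\ge u_j/4$.

By the first term of $b_s$,
$$\bar Z_0\le\omega_0+\sum_{s\in I_0}K(s,t)b_s.$$
Now let $1\le j\le J$, $r\in I_{j-1}$ and $s\in I_j$. Then $r<s<t$, so $K(r,t)\le K(r,s)$ and $\Delta(r,s)\le\Delta(r,t)\le2u_j$. Also $u_j\ge\sqrt k$ and $M_jM_{j-1}\ge u_j^2/8$. Therefore
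$$\begin{aligned}\bar Z_j-\bar Z_{j-1}&=\frac1{M_jM_{j-1}}\sum_{s\in I_j}\sum_{r\in I_{j-1}}K(s,t)K(r,t)(Z_s-Z_r)\\&\le\omega_j+\sum_{s\in I_j}K(s,t)b_s.\end{aligned}$$
The sets $I_j$ are disjoint, so $\bar Z_J\le\sum_{j\ge0}\omega_j+\sum_{s<t}K(s,t)b_s$.

By Jensen's inequality and (6), $\mathbb Ee^{\lambda(Z_t-\bar Z_J)}\le e^{8\lambda^2\Delta_t}$. Taking $\lambda=1/16$ gives
$$\Pr(Z_t-\bar Z_J>\Delta_t)\le e^{-\sqrt k/32}\le1/(L\sqrt k).$$
Outside this event $X_t\le\kappa+\bar Z_J$, which proves (8).

**Step 4: truncation.** We have $\kappa+\sum_{j\ge0}\omega_j\le k-2\sqrt k$ and $b_s\le p_s/2+b_s^2$. Since $\sum_{s<t}K(s,t)\le k$, Markov's inequality and (7) give
$$\Pr\Big(\sum_{s<t}K(s,t)b_s^2>\sqrt k\Big)\le\frac C{L\sqrt k}.$$
Together with (8), this proves the second claim. ∎

## 4. Proof of Theorem 3

We may assume $k\ge k_0$ and $\rho_L>0$, since otherwise the claim is vacuous for large $C$.

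**A gate for one resource.** In the setting of Section 3, let $Q_t$ be the real occupancy found by job $t$. Before seeing the job, draw $R_t\sim\mathrm{Bernoulli}(p_t)$, taking $p_t=0$ if $\ln L>\ln^2k$. Close the gate if $R_t=1$ or $Q_t>k-1$.

Suppose each job is independent of the past and of the current coin, and that jobs meeting a closed gate use no capacity. We claim that
$$\Pr(\text{the gate is closed at }t)\le\frac C{L\sqrt k}.\tag{9}$$

If $\ln L>\ln^2k$, this follows from (5). Otherwise, note that
$$Q_t\le X_t-\sum_{s<t}R_sY_s(t).$$
For the analysis, use the filtration that reveals the whole outcome of job $s$ at step $s$. Then $R_sY_s(t)$ has conditional mean $p_sK(s,t)$. By (3),
$$\sum_{s<t}R_sY_s(t)\ge\tfrac12\sum_{s<t}K(s,t)p_s-(\sqrt k-1)$$
except with probability $e^{-(\sqrt k-1)/2}\le1/(L\sqrt k)$. Lemma 4 now bounds both $\Pr(Q_t>k-1)$ and $\Pr(R_t=1)$, proving (9).

**The policy.** Propose the planned action with probability $\rho_L/k$, and the null action otherwise. Run one gate per resource. Execute the proposal if all gates in its support are open. If it is not executed, simulate an outcome for it.

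The proposals, with their real or simulated outcomes, are independent over time and independent of the current gates. For each resource, $\mathbb EX_t\le\rho_L$, and $X_t$ is observable before the decision at $t$. An open gate guarantees one free unit, so the policy is feasible. By (9) and a union bound over the support, a planned action is executed with probability at least
$$\frac{\rho_L}k\Big(1-\frac C{\sqrt k}\Big)\ge1-\sigma_L-\frac{C+26}{\sqrt k}.$$

**Assortments.** In [5], a customer offered $S$ rents at most one product, choosing $i$ with a type-dependent probability $\varphi(S,i)$. Feasible assortments are closed under taking subsets, and removing a product does not decrease the choice probability of another. The expected-LP benchmark is the revenue of the best plan.

We use sub-assortment sampling from [5], which was also found in [11]. It states that for any $S'\subseteq S$, one can offer a random subset of $S'$ so that each $i\in S'$ is chosen with probability exactly $\varphi(S,i)$.

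Thin the optimal plan as above with $L=1$, and run one gate per product. Apply sub-assortment sampling to the open products of the proposed assortment. When product $i$ is open, its job is its real usage, which has exactly the law prescribed by the thinned plan. When it is closed, simulate its job from that law.

Then (9) applies to each product with $L=1$. So each product earns at least a fraction $1-C/\sqrt k$ of its planned revenue at every step. ∎

## 5. Greedy admission of i.i.d. jobs

Now let the jobs $(A_t,D_t)$ be identically distributed, with bounded durations. Assume they are adapted to a filtration, and that job $t$ is independent of $\mathcal F_{t-1}$.

A *blocking sequence* is a sequence of $\mathcal F_{t-1}$-measurable variables $\beta_t\in\{0,1\}$ such that
$$\beta_t=1\quad\Longrightarrow\quad\sum_{s<t}(1-\beta_s)Y_s(t)>k-1.\tag{10}$$
Call $(\rho,\eta)$ *admissible* if, whenever $\mathbb E[AD]\le\rho$, every blocking sequence satisfies $\mathbb E\sum_{t\le N}\beta_t\le\eta N$ for all $N$.

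**Proposition 5.** The following pairs are admissible when $\rho>0$. In (a) and (b) we assume $k\ge k_0$.

- (a) $\rho=\rho_L$ and $\eta=C/(L\sqrt k)$.
- (b) $\rho=\lfloor k\rfloor-6\lceil k^{2/5}\rceil$ and $\eta=\sqrt{2/(\pi k)}+Ck^{-3/5}$.
- (c) $\rho=k-1-\sqrt{2k\ln(Lk)}$ and $\eta=1/(Lk)$.

Part (c) follows from (2), because $\beta_t\le\mathbf 1\{X_t>k-1\}$.

The other parts use a deterministic comparison, a discrete analogue of the positivity of mass principle in potential theory. Write $(F*x)_t=\sum_{s=1}^tF(t-s)x_s$.

**Lemma 6.** Let $F\ge0$ be nonincreasing, and let $x$ and $b$ be nonnegative sequences. For every $N$,
$$\sum_{t\le N}x_t\,\mathbf 1\{(F*x)_t<(F*b)_t\}\le\sum_{t\le N}b_t.$$

*Proof.* Let $x'_t$ be the summand on the left, and let $H_t=\sum_{s\le t}(x'_s-b_s)$. Suppose $t$ is the first index with $H_t>0$. Then $x'_t>0$, so $(F*x')_t\le(F*x)_t<(F*b)_t$. But summation by parts gives
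$$(F*(x'-b))_t=F(0)H_t+\sum_{s<t}\big(F(t-s)-F(t-s-1)\big)H_s\ge0,$$
since both factors in each term of the sum are nonpositive. This is a contradiction. ∎

### Proof of Proposition 5(a)

By (5) we may assume $\ln L\le\ln^2k$. Let $F(u)=\mathbb E[A\mathbf 1\{D>u\}]$, so that $K(s,t)=F(t-s)$. Put $G_t=\sum_{s<t}\beta_sY_s(t)$.

By Lemma 4 and (3), the following both hold outside an event of probability $C/(L\sqrt k)$:
$$X_t\le k-\sqrt k+\tfrac12\sum_{s<t}F(t-s)p_s,$$
$$G_t\ge\tfrac12\sum_{s<t}F(t-s)\beta_s-(\sqrt k-2).$$
If also $\beta_t=1$, then $X_t-G_t>k-1$ by (10). Hence
$$\sum_{s<t}F(t-s)\beta_s<\sum_{s<t}F(t-s)p_s-2.$$
As $F(0)\le1$, this implies $(F*\beta)_t<(F*p)_t$. By Lemma 6, $\sum_{t\le N}\beta_t$ is at most $\sum_{t\le N}p_t$ plus the number of exceptional steps. Taking expectations proves (a). ∎

### Proof of Proposition 5(b)

This time the comparison sequence comes from an Erlang loss system. Set
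$$h=\lceil k^{2/5}\rceil,\qquad\theta=k^{-1/5},\qquad c=\lfloor k\rfloor-4h=\rho+2h.$$

**Blocks.** Group the steps into blocks of length $h$, and put $D'=\lceil D/h\rceil+1$. A job from block $\tau'$ that is present during block $\tau$ has $D'>\tau-\tau'$. Define
$$F(u)=h\,\mathbb E[A\mathbf 1\{D'>u\}],\qquad\tilde X_\tau=\sum_{s\le\tau h}A_s\mathbf 1\{D'_s>\tau-\lceil s/h\rceil\}.$$
Let $\mu_\tau=\mathbb E\tilde X_\tau$, and let $x_\tau$ be the average of $\beta$ over block $\tau$.

Let $\tilde G_\tau$ be the sum defining $\tilde X_\tau$, with an extra factor $\beta_s$ in each term. Its conditional means total $(F*x)_\tau$. If $x_\tau>0$, then $\tilde X_\tau-\tilde G_\tau>k-1$ by (10). So (3) shows that, except with probability $e^{-\theta h}$,
$$x_\tau>0\quad\Longrightarrow\quad\tilde X_\tau>k-1-h+(1-\theta)(F*x)_\tau.\tag{11}$$

**Poissonization.** Take an independent Poisson process of rate $h$. For each $\tau$, list the $h$ jobs of block $\tau$ in uniformly random order, followed by fresh i.i.d. jobs. Assign the jobs in this list, in order, to the Poisson points in $(\tau-1,\tau]$. Keep each point with probability $A$, as a customer with service time $D'$.

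The customers form a Poisson stream with i.i.d. service times. Its offered load is $h\mathbb E[AD']\le\rho+2h=c$.

Let $X'_\tau$ count the customers whose service would be in progress at time $\tau$ if all were admitted. For an arrival in $(\tau'-1,\tau']$ with $\tau'\le\tau$, this happens exactly when $D'>\tau-\tau'$.

Each original job is assigned to a point with probability
$$\alpha=\frac{\mathbb E\min\{\mathrm{Poisson}(h),h\}}h\ge1-h^{-1/2}.$$
The expected number of fresh jobs used per block is $(1-\alpha)h$. So, if $\mathcal G$ is the $\sigma$-field generated by the original jobs,
$$\mathbb E[X'_\tau\mid\mathcal G]=\alpha\tilde X_\tau+(1-\alpha)\mu_\tau.$$

**The loss system.** Feed the customers into a $c$-server loss system, started independently in its stationary state. Let $z_\tau$ be the time it is full during $(\tau-1,\tau]$. By Erlang's formula, $\mathbb Ez_\tau\le B(c,c)$.

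Let $G'_\tau$ count the lost customers among those counted by $X'_\tau$. Then $X'_\tau\le c+G'_\tau$. In the natural filtration of the loss system, $G'_\tau$ is the final value of a counting process whose continuous compensator has final value $(F*z)_\tau$. The exponential martingale and the inequality $e^\theta-1\le\theta(1+\theta)$ give
$$\mathbb E\exp\big(\theta[G'_\tau-(1+\theta)(F*z)_\tau]\big)\le1.$$
By Jensen's inequality, this remains true when the bracket is replaced by its conditional expectation given $\mathcal G$. Write $\bar z=\mathbb E[z\mid\mathcal G]$. Then, except with probability $e^{-\theta h}$,
$$\alpha\tilde X_\tau+(1-\alpha)\mu_\tau\le c+h+(1+\theta)(F*\bar z)_\tau.\tag{12}$$

**Comparison.** If $\mu_\tau\le k-1-k^{3/5}$, then (2) gives $\Pr(x_\tau>0)\le e^{-k^{1/5}/2}$.

Otherwise, suppose that $x_\tau>0$ and that (11) and (12) hold. Since $(1-\alpha)k^{3/5}\le h$, the left side of (12) exceeds
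$$k-1-2h+\alpha(1-\theta)(F*x)_\tau.$$
Since $c+h\le k-1-2h$, we obtain $(F*x)_\tau<(F*b)_\tau$, where $b=\frac{1+\theta}{\alpha(1-\theta)}\bar z$. Lemma 6 now gives, for every $M$,
$$\frac1M\mathbb E\sum_{\tau\le M}x_\tau\le\frac{1+\theta}{\alpha(1-\theta)}B(c,c)+2e^{-k^{1/5}/2}=\sqrt{\frac2{\pi k}}+O(k^{-7/10}).$$

Finally, (10) forces $\beta_t=0$ for $t\le k$, so we may assume $N>k$. Rounding $N$ up to a multiple of $h$ then costs a factor of at most $1+h/k$. ∎

## 6. Proof of Theorem 1

Among the applicable pairs in Proposition 5, choose one that minimizes
$$\varepsilon=1-\rho/k+L\eta+2/k.$$
If none gives $\varepsilon<1$, take $\varepsilon=1$ and always play the null action. In either case, bounds (a)–(c) hold for large enough $C$. Assume from now on that $\varepsilon<1$.

### The policy

As in [1], we use doubling phases and sample from the iterates of a multiplicative-weights run. We need only the linear optimization oracle assumed there.

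Play the null action at step 1. For $q\ge0$ and $N=2^q$, phase $q$ consists of steps $N+1,\dots,2N$. Put $v_{0ja}=k$ and
$$f_{(r,i)}(j,a)=w_{rja}+1-v_{ija}/k,\qquad1\le r\le n,\quad0\le i\le m.$$

At the start of the phase, run Hedge on the past types $j_1,\dots,j_N$. In round $s$, define the rule
$$g_s(j)\in\arg\max_a\langle\phi_s,f(j,a)\rangle,$$
and give Hedge the vector $f_s=f(j_s,g_s(j_s))$.

Let $\hat w_r$ and $\hat v_i$ be the averages of $w_{rja}$ and $v_{ija}$ over the pairs $(j_s,g_s(j_s))$. Put $\hat v=\max_{0\le i\le m}\hat v_i\ge k$. Let $y$ be the uniform mixture of $g_1,\dots,g_N$.

At each step of the phase, propose an action from $y$ with probability $\gamma=\rho/(\hat v+1)$, and the null action otherwise. Execute the proposal if every resource in its support has occupancy at most $k-1$. This policy is feasible.

### One phase

Fix $N'\le N$ and $\delta'\in(0,1)$. Let $\zeta=C_1d\sqrt{\ln(2mn/\delta')/N}$ for a large absolute constant $C_1$. We claim that, with probability at least $1-\delta'$, every reward over the first $N'$ steps of the phase totals at least
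$$N'(1-\varepsilon)\mathrm{LP}-C\zeta N.\tag{13}$$
This is trivial if $\zeta>1$, so assume $\zeta\le1$.

**Learning.** Comparing $g_s$ with an optimal LP rule shows that $\langle\phi_s,f_s\rangle$ has conditional mean at least $\mathrm{LP}$ given $j_1,\dots,j_{s-1}$. By Azuma's inequality, with probability at least $1-\delta'/2$,
$$\frac1N\sum_s\langle\phi_s,f_s\rangle\ge\mathrm{LP}-\zeta,\qquad|\hat w_r-\bar w_r(y)|\le\zeta,\qquad|\hat v_i-\bar v_i(y)|\le\zeta$$
for all $r$ and all $i\ge1$. Condition on a history for which these hold.

The Hedge bound gives $\hat w_r+1-\hat v/k\ge\mathrm{LP}-2\zeta$. Since $\mathrm{LP}\le1\le\hat v/k$, it follows that $\bar w_r(y)\ge\mathrm{LP}\cdot\hat v/k-3\zeta$. So the proposals satisfy
$$\gamma\bar v_i(y)\le\rho,\qquad\mu_r:=\gamma\bar w_r(y)\ge\frac\rho k\Big(1-\frac1k\Big)\mathrm{LP}-3\zeta.\tag{14}$$

**Admission.** For the analysis, give every proposal an outcome, whether or not it is executed. The proposals and their outcomes are i.i.d. within the phase.

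If $k\ge d$, each arrival finds occupancy at most $d-1\le k-1$. Nothing is blocked, and (13) follows from (14) and Azuma's inequality.

If $k<d$, split the phase into windows of length $M=\lceil k\rceil d\le d^2$. Condition on the history before a window, and number its steps from 1. Let $\beta_{it}$ indicate that $d<t\le M$ and that step $t$ finds resource $i$ with occupancy above $k-1$.

Jobs from before the window have left by step $d$. A proposal with $\beta_{is}=1$ uses none of resource $i$. Hence $(\beta_{it})_t$ satisfies (10), and admissibility gives $\mathbb E\sum_t\beta_{it}\le\eta M$.

Let $S$ and $W_r$ be the support and reward of a proposal. They are independent of the current occupancies, and $\sum_i\mathbb E[W_r\mathbf 1\{i\in S\}]\le L\mu_r$. So the expected reward $r$ in the window is at least
$$(M-d)\mu_r-\sum_i\mathbb E[W_r\mathbf 1\{i\in S\}]\,\eta M\ \ge\ M\mu_r(1-1/k-L\eta).$$
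By (14), this is at least $M((1-\varepsilon)\mathrm{LP}-3\zeta)$.

Window rewards lie in $[0,M]$. By Azuma's inequality, with probability at least $1-\delta'/2$, each reward total falls short of its conditional means by at most $C\sqrt{NM\ln(2n/\delta')}\le C\zeta N$. An incomplete last window costs at most $\min\{M,N\}\le d\sqrt N$. This proves (13).

### All phases

The case $T=1$ is trivial. Otherwise let $Q$ be the phase containing $T$, and apply (13) to phase $q$ with $\delta'=\delta2^{q-Q-1}$. The failure probabilities sum to at most $\delta$. The additive losses sum to at most
$$1+Cd\sum_{q\le Q}\sqrt{2^q\big(\ln(2mn/\delta)+Q+1-q\big)}\le Cd\sqrt{T\ln(2mn/\delta)}.$$
Divide by $T$ and use $\mathrm{OPT}_T\le\mathrm{LP}+d/T$. ∎

## 7. Proof of Theorem 2

Take one type and one non-null action. The action earns 1, has $D_i=d>k$, and has independent sizes $A_i\sim\mathrm{Bernoulli}(k/d)$. Then $\mathrm{LP}=1$.

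A feasible policy can play the action only when every resource has a free unit. We may sample the outcomes in advance, in the order in which they are used.

**The Erlang bound.** Let $t_l$ be the step at which resource 1 is taken for the $l$th time, with $t_0=0$. The numbers of plays between successive such events are i.i.d. geometric. Write them as $\lceil E_l\rceil$, where the $E_l$ are i.i.d. exponential with rate $\nu=-\ln(1-k/d)$. Feasibility gives
$$t_l\ge\max\{t_{l-1},\ t_{l-k}+d-1\}+E_l,$$
where the second entry is omitted for $l\le k$.

With equality, this recursion generates the admission times of a $k$-server loss system with arrival rate $\nu$ and service time $d-1$. The expected number of units of resource 1 taken is $k/d$ times the expected number of plays. Hence
$$\limsup_{T\to\infty}\mathrm{OPT}_T\le\frac dk\,\nu\,\big(1-B(k,\nu(d-1))\big).$$
The right side tends to $1-B(k,k)$ as $d\to\infty$.

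**The many-resource bound.** Write $\sigma=\sigma_m$ and $x=\sigma-\sigma^2-2/\sqrt k$. We may assume $x>0$, so $\sigma<1$.

Units taken during a window of $d$ steps are held until the end of the window. Let $N=\lceil(1-x)d\rceil$. More than $N$ plays in the window are possible only if the first $N$ take each resource fewer than $k$ times. This has probability $\Pr(\mathrm{Bin}(N,k/d)<k)^m$. Therefore
$$\limsup_{d\to\infty}\,\limsup_{T\to\infty}\mathrm{OPT}_T\le1-x+xe^{-mP},$$
where
$$P=\Pr\big(\mathrm{Poisson}((1-x)k)\ge k\big)=\frac{k^ke^{-k}}{(k-1)!}\int_x^1(1-y)^{k-1}e^{ky}\,dy.$$

By Stirling's inequality, the prefactor is at least $\sqrt k/e$. The integrand is at least $\exp(-ky^2/(2(1-y)))$.

For $x\le y\le x+1/\sqrt k$, we have $y/(1-y)\le\sigma$ and $y\le\sigma-1/\sqrt k$. With $z=\sigma\sqrt k$, this gives
$$\frac{ky^2}{2(1-y)}\le\ln m-\frac z2.$$
Integrating over this interval yields $mP\ge e^{z/2-1}\ge z/2$. So $xe^{-mP}\le ze^{-z/2}/\sqrt k\le1/\sqrt k$, and the limiting loss is at least $\sigma-\sigma^2-3/\sqrt k$.

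The two bounds show that $\limsup_T\mathrm{OPT}_T<1-\varepsilon$ for large $d$. This proves (i).

**Comparison with the online optimum.** Let $\mathcal I_0$ be the same instance with $T^2$ copies of the action. Let $\mathcal I_g$ be obtained from it by giving action $g$ the deterministic sizes $A_i=k/d$. All means are unchanged. In $\mathcal I_g$, always playing $g$ is feasible, so $\mathrm{OPT}_T(\mathcal I_g)=1$.

Fix a policy. On $\mathcal I_0$, some action $g$ is played within $T$ steps with probability at most $1/T$. The runs on $\mathcal I_0$ and $\mathcal I_g$ can be coupled to agree until $g$ is first played. So the policy's expected average reward on $\mathcal I_g$ is at most $\mathrm{OPT}_T(\mathcal I_0)+1/T$. This is below $1-\varepsilon$ for large $T$, which proves (ii). ∎
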